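# q-Tameness Delimits the Categorification of Extended Persistence Diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer and Fluhr used *relative interlevel set cohomology (RISC)* to categorify the extended persistence diagram of a function whose open interlevel sets have degree-wise finite-dimensional cohomology. This hypothesis already fails for some smooth functions on a compact interval. We extend their categorification, and their equivalence between RISC and derived level set persistence, to all *q-tame* complexes of sheaves on $\mathbb R$. This covers every continuous function on a compact manifold or polyhedron. We then show that q-tameness is the exact limit: as soon as a single complex that is not q-tame is admitted as well, the class of an interval sheaf vanishes in the Grothendieck group. Finally, we show that RISC classifies complexes of sheaves on $\mathbb R$ up to isomorphism with no finiteness assumption at all, and we compute their morphisms by a universal coefficient sequence.

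## 1 Introduction

Fix a field $\mathbb F$. The *relative interlevel set cohomology* of a continuous function $f\colon X\to\mathbb R$, due to Bauer, Botnan, and Fluhr [BBF21], arranges the relative cohomology groups of its interlevel sets into a functor $h(f)\colon\mathbb M^\circ\to\mathrm{Vect}_{\mathbb F}$ on a strip $\mathbb M\subset\mathbb R^2$. The interior points $w$ of $\mathbb M$ parametrize the shifts $\iota(w)$ of constant sheaves on non-empty intervals. Any object $F$ of the derived category $D(\mathbb R)$ of $\mathbb F$-linear sheaves therefore has an associated functor
$$h(F):=\operatorname{Hom}(\iota(-),F).$$
For locally contractible $X$ one has $h(f)\cong h(Rf_*\mathbb F_X)$ by [BF22, Section 3.3].

Bauer and Fluhr call $F$ *tame* if $H^n(I;F)$ is finite-dimensional for all $n$ and all open intervals $I$. They show that $h$ identifies the bounded below tame complexes with a category $\mathcal J$ of functors. They also show that the cokernels of morphisms in $\mathcal J$ form an abelian Frobenius category $\mathrm{pres}(\mathcal J)$, whose Grothendieck group consists of signed extended persistence diagrams [BF22, Theorems 1.1, 1.4, 1.5].

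Tameness is a strong requirement. For the smooth function $e^{-1/x}\sin(1/x)$ on $[0,1]$, the preimage of $(0,\infty)$ has infinitely many components. On the other hand, some requirement is needed to exclude the Eilenberg swindle. We show that the following one is the right one. Write $u\ll v$ if both coordinates of $v$ exceed those of $u$, in the coordinates of Section 2.

**Definition 1.1.** An object $F$ of $D(\mathbb R)$ is *q-tame* if $H^n(I;F)\to H^n(J;F)$ has finite rank for all $n\in\mathbb Z$ and all bounded open intervals with $\overline J\subset I$. A functor $M\colon\mathbb M^\circ\to\mathrm{Vect}_{\mathbb F}$ is *q-tame* if $M(v)\to M(u)$ has finite rank whenever $u\ll v$.

Every proper continuous function on a locally compact, locally contractible Hausdorff space yields a q-tame complex $Rf_*\mathbb F_X$ (Proposition 5.3).

Let $D_q(\mathbb R)$ be the category of q-tame complexes. Let $\mathcal J_q$ be the category of q-tame functors that are cohomological and sequentially continuous (Definition 2.2). A superscript $+$ selects the bounded below complexes and the functors with bounded above support, respectively. A function on $\operatorname{int}\mathbb M$ is *locally finite* if it is non-zero at only finitely many points of each compact subset.

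**Theorem 1.2.** *The functor $h$ restricts to equivalences $D_q(\mathbb R)\simeq\mathcal J_q$ and $D_q^+(\mathbb R)\simeq\mathcal J_q^+$. For each q-tame $F$ there is a unique locally finite function $m\colon\operatorname{int}\mathbb M\to\mathbb N_0$ with*
$$F\cong\bigoplus_w\iota(w)^{m(w)}\cong\prod_w\iota(w)^{m(w)},$$
*and every such function occurs.*

We write $\operatorname{Dgm}(F):=m$. For $F=Rf_*\mathbb F_X$ this is the extended persistence diagram of $f$ (Remark 5.6).

Let $\mathrm{pres}(\mathcal J_q^+)$ be the full subcategory of $\mathrm{Vect}_{\mathbb F}^{\mathbb M^\circ}$ on the cokernels of morphisms in $\mathcal J_q^+$. It contains $\mathrm{pres}(\mathcal J)$. Let $\mathbb G$ be the group of locally finite functions $\operatorname{int}\mathbb M\to\mathbb Z$ with bounded above support.

**Theorem 1.3.** *The category $\mathrm{pres}(\mathcal J_q^+)$ is an abelian subcategory of $\mathrm{Vect}_{\mathbb F}^{\mathbb M^\circ}$. It is Frobenius with projective-injectives $\mathcal J_q^+$, and it is the abelianization of $D_q^+(\mathbb R)$. The Euler function of [BF22] extends to an isomorphism*
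$$[\chi]\colon K_0(\mathrm{pres}(\mathcal J_q^+))\xrightarrow{\ \cong\ }\mathbb G\qquad\text{with}\qquad[h(F)]\mapsto\operatorname{Dgm}(F).$$

Among all classes of complexes that accommodate continuous functions on manifolds, this is the largest for which such a theorem can hold. We write $\mathrm{Ab}(\mathcal S)$ for the abelianization of a triangulated category $\mathcal S$, see Appendix A.

**Theorem 1.4.** *Let $\mathcal S\subset D^+(\mathbb R)$ be an essentially small thick subcategory that contains $Rf_*\mathbb F_X$ for every proper continuous function $f$ on a manifold $X$, possibly with boundary. The following are equivalent.*

1. *All objects of $\mathcal S$ are q-tame.*
2. *Objects of $\mathcal S$ with the same class in $K_0(\mathrm{Ab}(\mathcal S))$ are isomorphic.*
3. *For every non-empty interval $I$ the class of $\mathbb F_I$ in $K_0(\mathrm{Ab}(\mathcal S))$ is non-zero.*
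4. *The functor $h(F)$ is sequentially continuous for all $F$ in $\mathcal S$.*

The lower bound on degrees in Theorem 1.3 cannot be dropped either (Remark 6.2).

### 1.1 RISC Without Tameness

Although the categorification stops at q-tame complexes, much of Theorem 1.2 holds for all complexes. Put
$$\bar h(F)(u):=\varinjlim_{v\gg u}h(F)(v).$$
This replaces the cohomology of open intervals by that of closed intervals. The functor $\bar h$ takes values in the abelian category $\overline{\mathcal C}$ of *cocontinuous* functors vanishing on $\partial\mathbb M$, defined in Section 2.

**Theorem 1.5.** *For arbitrary objects $F$ and $G$ of the unbounded derived category $D(\mathbb R)$ there is an exact sequence*
$$0\to\operatorname{Ext}^1_{\overline{\mathcal C}}(\bar h(F[1]),\bar h(G))\to\operatorname{Hom}(F,G)\xrightarrow{\ \bar h\ }\operatorname{Nat}(\bar h(F),\bar h(G))\to0 .$$
*The composite of two morphisms annihilated by $\bar h$ is zero. Moreover, $\bar h$ induces a bijection between the isomorphism classes of $D(\mathbb R)$ and those of the cohomological functors in $\overline{\mathcal C}$. In particular, $h(F)\cong h(G)$ implies $F\cong G$.*

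Thus RISC and derived level set persistence determine each other for all continuous functions on locally contractible spaces. The Ext term does occur: we show that the conditions of Theorem 1.4 are also equivalent to the faithfulness of $\bar h$ on $\mathcal S$.

### 1.2 Related Work

The closest work is [BF22], see also the thesis [Flu24]. We take from it the functor $\iota$, the Euler function, and the use of a periodic resolution to show that projectives generate the Grothendieck group. The proofs there rely on $h(F)$ being a direct sum of projective blocks. For q-tame $F$ one obtains a product of blocks, and we work with their injectivity instead. Other algebraic models of level set persistence are compared in [BGO19] and [Ush25].

For one-parameter modules, q-tameness and rectangle measures are developed in [CdSGO16]. Decompositions up to ephemeral modules were obtained in [CCBdS16], and product decompositions in [Sch22]. Rectangle measures for level sets appear in [CdSKM19], and ephemeral multiparameter modules in [BP21]. Guillermou and Viterbo [GV22, Appendix B] decompose limits of constructible sheaves on $\mathbb R$ with one-sided microsupport. Bauer, Gusel, and Scoccola [BGS26] prove a Krull–Schmidt theorem for observable q-tame multiparameter modules. These results are the precedents for the decomposition in Theorem 1.2, although our proof does not invoke them.

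A condition on $\mathbb M$ that is also called q-tameness is shown to imply finite-dimensionality in [BBF21, Section 3.1]. Our condition only constrains maps along which both coordinates change, and the example above shows that it is strictly weaker. That $h(f)$ should be regularized for non-tame $f$ was suggested in [BBF21, Section 2].

Theorem 1.5 has the form of Brown–Adams representability, and its deduction from a bound on injective dimension follows [Nee97, CS98, Bel00]. The representability theorems there concern compactly generated categories, whereas $D(\mathbb R)$ has no non-zero compact object [Nee01b]. Our countability argument is of the kind introduced in [Jen66]. Cohomological functors on $\mathbb M$ are a version of Cartan–Eilenberg systems, whose realization by differential groups over linear orders is studied in [CV26]. The proof of Theorem 1.4 is modelled on Calkin's theorem that the compact operators on a separable Hilbert space form the largest proper ideal [Cal41].

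### 1.3 Outline

Section 2 collects properties of functors on $\mathbb M$. In Section 3 we compute morphisms into products of interval sheaves, and in Section 4 we deduce Theorem 1.5. Sections 5, 6, and 7 prove Theorems 1.2, 1.3, and 1.4. Appendix A states the standard results that we use.

## 2 Cohomological Functors on $\mathbb M$

After an affine change of coordinates, the strip and glide reflection of [BF22] are
$$\mathbb M=\{(a,b)\in\mathbb R^2\mid a\le b\le a+4\},\qquad T(a,b)=(b,a+4),$$
with the product order $\preceq$. We abbreviate $u+(\varepsilon,\varepsilon)$ to $u+\varepsilon$. This translation commutes with $T$.

For $v\preceq w$, the closed rectangle $[v,w]\subset\mathbb R^2$ lies in $\mathbb M$ iff $w\preceq Tv$. It lies in $\operatorname{int}\mathbb M$ iff $w\ll Tv$, and then we call it *inner*. We also put $(v,w]:=\{u\mid v\ll u\preceq w\}$.

In formulas involving coordinates we identify the real line with $(-1,1)$ by $\frac2\pi\arctan$. For $(a,b)$ in the fundamental domain $D:=\{-2<a+b\le2\}\subset\mathbb M$ of $T$, let
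$$Z(a,b):=(-b,-a]\cap[b-2,a+2).$$

**Proposition 2.1** ([BF22, Section 2]). *There is a functor $\iota\colon\mathbb M\to D(\mathbb R)$ vanishing on $\partial\mathbb M$ with the following properties.*

(a) *We have $\iota(Tu)=\iota(u)[1]$ for all $u$, and $\iota(u)=\mathbb F_{Z(u)}$ for $u\in D$.*

(b) *The space $\operatorname{Hom}(\iota(u),\iota(v))$ has the basis $\iota(u\preceq v)$ if $u\preceq v\ll Tu$, and is zero otherwise.*

(c) *For $a\le b\le c\le a+4$, any three consecutive arrows of the chain*
$$\cdots\preceq T^{-1}(b,c)\preceq(a,b)\preceq(a,c)\preceq(b,c)\preceq T(a,b)\preceq\cdots\tag{2.1}$$
*are mapped to a distinguished triangle, up to sign.*

For (c), note that three consecutive points of (2.1) lie in $D$. They are corners of a rectangle whose fourth corner is on $\partial\mathbb M$, so the triangles are rotations of the one given by [BF22, Lemma 2.11].

Let $\mathcal C$ be the category of functors $M\colon\mathbb M^\circ\to\mathrm{Vect}_{\mathbb F}$ vanishing on $\partial\mathbb M$. We write $x|_u$ for the image of $x\in M(v)$ in $M(u)$. For $u\preceq v$,
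$$M(v)\to M(u)\text{ is zero unless }v\ll Tu,\tag{2.2}$$
because otherwise a point of $\partial\mathbb M$ lies between $u$ and $v$.

**Definition 2.2.** A functor $M$ in $\mathcal C$ is *cohomological* if it maps each chain (2.1) to an exact sequence. It is *sequentially continuous* if $M(u)\to\varprojlim M(u_k)$ is bijective for each increasing sequence $u_k\to u$. It is *cocontinuous* if the natural map
$$\overline M(u):=\varinjlim_{\varepsilon\downarrow0}M(u+\varepsilon)\longrightarrow M(u)$$
is bijective for all $u$. The cocontinuous functors form the full subcategory $\overline{\mathcal C}$.

The functor $M\mapsto\overline M$ is exact and preserves direct sums. So $\overline{\mathcal C}$ is closed under kernels, cokernels, and direct sums in $\mathcal C$. The functor $\overline M$ is cocontinuous, and $\overline M\to M$ becomes invertible when the construction is applied again. Hence
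$$\operatorname{Nat}(N,\overline M)=\operatorname{Nat}(N,M)\qquad\text{for }N\in\overline{\mathcal C}.\tag{2.3}$$

If $M$ is cohomological or q-tame, then so is $\overline M$. In particular, $h(F)$ and $\bar h(F)=\overline{h(F)}$ are cohomological for every $F$. Any functor in $\mathcal C$ maps (2.1) to a complex. So if two terms of a short exact sequence in $\mathcal C$ are cohomological, then the third is as well.

**Lemma 2.3** (cf. [BBF21]). *Let $M$ be cohomological, and let $[v,w]\subset\mathbb M$ be a rectangle with remaining corners $v',v''$. Then there is a natural long exact sequence*
$$\cdots\to M(Tv)\to M(w)\to M(v')\oplus M(v'')\to M(v)\to M(T^{-1}w)\to\cdots.$$
*The corresponding statement holds for the covariant functors $\operatorname{Hom}(F,\iota(-))$.*

*Proof.* Write $v=(a_0,b_0)$ and $w=(a_1,b_1)$. The chains (2.1) for $(a_0,a_1,b_0)$ and $(a_0,a_1,b_1)$ give a ladder with exact rows in which every third rung is an identity. The sequence is the Mayer–Vietoris sequence of this ladder, given by the Barratt–Whitehead lemma. ∎

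The *block* $B_w:=h(\iota(w))$ is $\mathbb F$ on $(T^{-1}w,w]$, with identity maps, and zero elsewhere. It is sequentially continuous, and $\operatorname{Nat}(B_w,M)=M(w)$ for $M\in\mathcal C$ by the Yoneda lemma. The support of $\overline B_w$ is $\{u\mid T^{-1}w\preceq u\ll w\}$.

**Lemma 2.4.** *For $w\in\operatorname{int}\mathbb M$ and $M\in\mathcal C$, the assignment $\varphi\mapsto\overline\varphi_{T^{-1}w}$ is an isomorphism*
$$\operatorname{Nat}(M,B_w)\cong\overline M(T^{-1}w)^*.$$
*In particular, $B_w$ is injective in $\mathcal C$.*

*Proof.* Put $p:=T^{-1}w$, and let $\lambda$ be a linear form on $\overline M(p)$. A preimage $\varphi$ of $\lambda$ must equal the composite $M(u)\to\overline M(p)\to\mathbb F$ for $u\in(p,w]$, and must be zero elsewhere.

This family is natural provided that $\lambda$ annihilates the image of $M(v)$ whenever $v\gg p$ and $v\not\preceq w$. For such $v$ and small $\varepsilon$ we have $v\not\ll T(p+\varepsilon)$. So $M(v)\to M(p+\varepsilon)$ vanishes by (2.2). ∎

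## 3 Morphisms into Products of Interval Sheaves

For $-1<s\le t<1$ and small $\varepsilon>0$ we have $Z((t-2,-s)+\varepsilon)=(s-\varepsilon,t+\varepsilon)$. By A.1 this gives
$$\bar h(F)(T^{-n}(t-2,-s))=H^n([s,t];F).\tag{3.1}$$
For $s=t$ these are the stalks of the cohomology sheaves of $F$.

It follows that $F$ is bounded below if $h(F)$ has bounded above support. The converse holds because there are no extensions of negative degree between sheaves.

**Lemma 3.1.** *The cohomological functor $\bar h\colon D(\mathbb R)\to\overline{\mathcal C}$ reflects isomorphisms and preserves direct sums.*

*Proof.* The first claim follows from the case $s=t$ of (3.1).

For the second, consider $\theta\colon\bigoplus_i\bar h(F_i)\to\bar h(\bigoplus_iF_i)$. The $T$-orbits in $\operatorname{int}\mathbb M$ correspond to unordered pairs of distinct points of $\mathbb R/4\mathbb Z$. Call two points of this circle *related* if they are equal or if $\theta$ is invertible along the corresponding orbit. By the five lemma for (2.1), this is an equivalence relation.

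By (3.1) and A.1, the points $t-2$ and $-s$ are related whenever $-1<s\le t<1$. So all points other than $\pm1$ are related. Thus $\theta_u$ is invertible unless a coordinate of $u$ is an odd integer. For arbitrary $u$, the map $\theta_u$ is the direct limit of the maps $\theta_{u+\varepsilon}$, so it is invertible too. ∎

Let $\mathcal E$ be the class of direct summands of products of objects $\iota(w)$.

**Proposition 3.2.** *For $F\in D(\mathbb R)$ and $E\in\mathcal E$, both maps*
$$\operatorname{Hom}(F,E)\to\operatorname{Nat}(h(F),h(E))\to\operatorname{Nat}(\bar h(F),\bar h(E))$$
*are isomorphisms. In particular, $\operatorname{Hom}(F,\iota(w))\cong\bar h(F)(T^{-1}w)^*$.*

*Proof.* By (2.3), the last space is $\operatorname{Nat}(\bar h(F),h(E))$. Since $h$ preserves products, we may assume $E=\iota(w)$. Then Lemma 2.4 identifies the last two spaces, compatibly, with $\bar h(F)(T^{-1}w)^*$.

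By Lemma 3.1, the first map is therefore a transformation between cohomological functors of $F$ that turn direct sums into products. It is bijective for $F=\iota(u)$ by the Yoneda lemma. These objects are closed under shifts and generate $D(\mathbb R)$ as a localizing subcategory by A.1. Hence it is bijective for all $F$. ∎

**Corollary 3.3.** *The category $\overline{\mathcal C}$ has enough injectives. Up to isomorphism they are the functors $\bar h(E)$ with $E\in\mathcal E$.*

*Proof.* These functors are injective by Lemma 2.4 and (2.3).

Let $M\in\overline{\mathcal C}$. Let $E$ be the product with one factor $\iota(w)$ for each $w\in\operatorname{int}\mathbb M$ and each linear form on $M(T^{-1}w)$. The same two results give a morphism $M\to\bar h(E)$ through which all these forms factor. So it is a monomorphism.

If $M$ is injective, it is then the image of an idempotent of $\bar h(E)$. This idempotent lifts to an idempotent of $E$ by Proposition 3.2, and the lift splits by A.1. ∎

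## 4 Classification of Arbitrary Complexes

**Proposition 4.1.** *Every cohomological functor $M$ in $\overline{\mathcal C}$ has injective dimension at most one in $\overline{\mathcal C}$.*

*Proof.* We first pass to rational points. Let $\mathcal C_{\mathbb Q}$ be the analogue of $\mathcal C$ for the poset $\mathbb M\cap\mathbb Q^2$. For $N\in\mathcal C_{\mathbb Q}$ define $\overline N\in\overline{\mathcal C}$ by $\overline N(u):=\varinjlim N(v)$, where $v\gg u$ runs through the rational points of $\mathbb M$.

The restriction $r\colon\overline{\mathcal C}\to\mathcal C_{\mathbb Q}$ is left adjoint to $N\mapsto\overline N$. The unit is the canonical isomorphism $M\cong\overline{rM}$, and the counit is the canonical map $r\overline N\to N$. Both functors are exact, so $N\mapsto\overline N$ preserves injective resolutions. It thus suffices to show that $N:=rM$ has injective dimension at most one in $\mathcal C_{\mathbb Q}$.

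The blocks $B_w$ with rational $w$ restrict to projective generators of $\mathcal C_{\mathbb Q}$. By Baer's criterion we have to show that
$$\operatorname{Ext}^2(B_w/K,N)=\operatorname{Ext}^1(K,N)=0$$
for every subfunctor $K\subseteq B_w$.

Consider first a rational rectangle $[v,u]\subseteq[T^{-1}w,w]$ with remaining corners $v',v''$. Let $R$ be the functor that is $\mathbb F$ on the *cell* $(v,u]$, with identity maps, and zero elsewhere. We have an exact sequence
$$B_v\to B_{v'}\oplus B_{v''}\to B_u\to R\to0.$$
Exactness at the direct sum is the covariant case of Lemma 2.3, and the cokernel is read off from the supports. Hence $\operatorname{Ext}^1(R,N)$ is the middle cohomology of
$$N(u)\to N(v')\oplus N(v'')\to N(v).$$
This vanishes by Lemma 2.3.

Now enumerate the support of $K$ as $u_1,u_2,\dots$, and let $K_n$ be the subfunctor generated at $u_1,\dots,u_n$. The horizontal and vertical lines through these $n$ points divide $(T^{-1}w,w]$ into finitely many cells. The supports of $K_{n-1}$ and $K_n$ are unions of such cells. We can pass from $K_{n-1}$ to $K_n$ through subfunctors by adding one minimal missing cell at a time.

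So $K$ is the union of an increasing sequence of subfunctors, starting at $0$, whose successive quotients $R$ satisfy $\operatorname{Ext}^1(R,N)=0$. Given an extension of $K$ by $N$, the obstruction to extending a splitting from one term to the next lies in this group. Hence every such extension splits. ∎

*Proof of Theorem 1.5.* Let $M\in\overline{\mathcal C}$ be cohomological. By Propositions 3.2 and 4.1 and Corollary 3.3, there is a morphism $d\colon E^0\to E^1$ in $\mathcal E$ that gives an injective resolution
$$0\to M\to\bar h(E^0)\to\bar h(E^1)\to0.$$
Choose a distinguished triangle
$$E^1[-1]\to G_M\to E^0\xrightarrow{d}E^1.\tag{4.1}$$
Since $\bar h(d[-1])=\bar h(d)\circ T$ is an epimorphism, we have $\bar h(G_M)\cong M$.

Suppose that $\bar h(G)\cong M$ as well. By Proposition 3.2, the embedding $\bar h(G)\to\bar h(E^0)$ comes from a morphism $G\to E^0$ whose composite with $d$ is zero. Any lift $G\to G_M$ becomes invertible under $\bar h$, so it is invertible by Lemma 3.1. This proves the bijection on isomorphism classes, and we may assume $G=G_M$.

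Apply $\operatorname{Hom}(F,-)$ to (4.1). By Proposition 3.2, the kernel of $\operatorname{Hom}(F,d)$ is $\operatorname{Nat}(\bar h(F),M)$, and the cokernel of $\operatorname{Hom}(F[1],d)$ is $\operatorname{Ext}^1_{\overline{\mathcal C}}(\bar h(F[1]),M)$. This gives the exact sequence.

Finally, if $\varphi\colon F\to G$ is annihilated by $\bar h$, then it factors through $E^1[-1]\in\mathcal E$. If $\psi\colon F'\to F$ is also annihilated by $\bar h$, then the composite $F'\to E^1[-1]$ vanishes by Proposition 3.2. So $\varphi\psi=0$. ∎

## 5 Equivalence of $D_q(\mathbb R)$ and $\mathcal J_q$

For a cohomological functor $M$ and an inner rectangle $[v,w]$, put
$$\mu_M[v,w]:=\operatorname{rank}\big(M(v)\to M(T^{-1}w)\big)\in\mathbb N_0\cup\{\infty\}.$$
By functoriality, $\mu_M$ is monotone under inclusion of rectangles.

For $u\ll v$, either $M(v)\to M(u)$ vanishes by (2.2), or $[v,Tu]$ is inner and the map has rank $\mu_M[v,Tu]$. So $M$ is q-tame iff $\mu_M$ takes finite values.

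**Lemma 5.1.** *If $M$ is cohomological and not q-tame, then there is a point $w\in\operatorname{int}\mathbb M$ with $\mu_M[w-\varepsilon,w+\varepsilon]=\infty$ for all small $\varepsilon>0$.*

*Proof.* Cut an inner rectangle $[v,z]$ along a horizontal or vertical line into $[v,z_1]$ and $[v_1,z]$. Let $v'$ be the corner of $[v,z_1]$ opposite to $v_1$. It is also a corner of $[v,z]$.

By Lemma 2.3, the images of $M(v')$ and $M(v_1)$ span a subspace of $M(v)$ of codimension $\mu_M[v,z_1]$. The first image maps to zero in $M(T^{-1}z)$. The second maps onto a space of dimension $\mu_M[v_1,z]$. Therefore
$$\mu_M[v,z]\le\mu_M[v,z_1]+\mu_M[v_1,z].$$
Repeated bisection now gives nested inner rectangles with infinite $\mu_M$ that shrink to a point $w$. The claim follows by monotonicity. ∎

**Proposition 5.2.** *An object $F$ is q-tame iff $h(F)$ is. The subcategory $D_q(\mathbb R)\subset D(\mathbb R)$ is thick.*

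*Proof.* The restriction maps in Definition 1.1 are maps $h(F)(v)\to h(F)(u)$ with $u\ll v$. This gives one implication.

Conversely, let $F$ be q-tame and let $w\in\operatorname{int}\mathbb M$. Since $\iota(w)$ has a non-zero stalk, (3.1) provides a point $p=T^{-n}(t-2,-t)$ with $T^{-1}w\preceq p\ll w$. For small $\varepsilon$ we have
$$T^{-1}(w+\varepsilon)\preceq p+\varepsilon\preceq p+2\varepsilon\preceq w-\varepsilon.$$
So $\mu_{h(F)}[w-\varepsilon,w+\varepsilon]$ is at most the rank of
$$H^n((t-2\varepsilon,t+2\varepsilon);F)\to H^n((t-\varepsilon,t+\varepsilon);F),$$
which is finite. By Lemma 5.1, $h(F)$ is q-tame.

Closure under shifts and summands is clear. For cones, let $L\to M\to N$ be exact with $L$ and $N$ q-tame, and let $u\ll u'\ll v$. A subspace of finite codimension in $M(v)$ maps to zero in $N(u')$, and hence into the image of $L(u')$. That image has finite-dimensional image in $M(u)$. So $M$ is q-tame. ∎

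**Proposition 5.3.** *If $X$ is locally compact, Hausdorff, and locally contractible, and $f\colon X\to\mathbb R$ is continuous and proper, then $Rf_*\mathbb F_X$ lies in $D_q^+(\mathbb R)$.*

*Proof.* Given $\overline J\subset I$, choose a compact interval $L\subset I$ whose interior contains $\overline J$. The restriction $H^n(f^{-1}I)\to H^n(f^{-1}J)$ in sheaf cohomology factors through $H^n(f^{-1}L)\to H^n(f^{-1}\overline J)$. This map has finite rank by A.2. ∎

For a locally finite function $m\colon\operatorname{int}\mathbb M\to\mathbb N_0$, put $E_m:=\prod_w\iota(w)^{m(w)}$. For $u\in\operatorname{int}\mathbb M$, let $S_u\in\mathcal C$ be $\mathbb F$ at $u$ and zero elsewhere.

**Lemma 5.4.**

(a) *The functor $h(E_m)=\prod_wB_w^{m(w)}$ lies in $\mathcal J_q$.*

(b) *We have $\bar h(E_m)=\bigoplus_w\overline B_w^{\,m(w)}$, and the canonical morphism $\bigoplus_w\iota(w)^{m(w)}\to E_m$ is invertible.*

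(c) *We have $\dim\operatorname{Nat}(h(E_m),S_u)=m(u)$.*

*Proof.* For $u\ll v$, the map $B_w(v)\to B_w(u)$ is non-zero only if $w$ lies in the inner rectangle $[v,Tu]$. So it is non-zero on only finitely many factors of the product. This proves q-tameness and the formula for $\bar h(E_m)$. Sequential continuity is preserved by products, so (a) holds. The rest of (b) follows from Lemma 3.1.

The space in (c) is dual to the quotient of $h(E_m)(u)$ by the images from all points strictly above $u$. Choose $\varepsilon>0$ such that $[u,u+\varepsilon]$ is inner and $m$ vanishes on $[u,u+\varepsilon]\setminus\{u\}$. Let $u',u''$ be the remaining corners of this square.

If $w\ne u$, $m(w)>0$, and $B_w(u)\neq0$, then $w$ lies above $u'$ or above $u''$. So one of $B_w(u')\to B_w(u)$ and $B_w(u'')\to B_w(u)$ is bijective. The images from $u'$ and $u''$ thus span the product of all factors with $w\ne u$. As $B_u$ vanishes strictly above $u$, the quotient is $\mathbb F^{m(u)}$. ∎

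**Proposition 5.5.** *Every q-tame cohomological functor $M$ in $\overline{\mathcal C}$ is isomorphic to $\bar h(E_m)$ for some locally finite $m$.*

*Proof.* Let $\operatorname{soc}_p\subseteq M(p)$ consist of the elements that restrict to zero at all points strictly below $p$. Put $m(w):=\dim\operatorname{soc}_{T^{-1}w}$.

*Step 1: Counting socle elements.* We claim that every inner rectangle satisfies
$$\sum_{z\in(v,w]}m(z)\le\mu_M[v,w].\tag{5.1}$$
In particular, $m$ is locally finite.

Take finitely many points $z_i\in(v,w]$, and put $p_i:=T^{-1}z_i$. Take elements $s_i\in\operatorname{soc}_{p_i}$ such that those at a common point are linearly independent. Choose $\varepsilon>0$ so small that:

- each $[p_i-\varepsilon,p_i]$ is inner and $v\preceq z_i-\varepsilon$;
- $p_i-\varepsilon\not\preceq p_j$ whenever $p_i\not\preceq p_j$.

Lemma 2.3 for $[p_i-\varepsilon,p_i]$ gives $x_i\in M(z_i-\varepsilon)$ with $x_i|_{p_i}=s_i$. By (2.2), we have $x_i|_{p_j}=0$ unless $p_i\preceq p_j$.

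The elements $x_i|_{T^{-1}w}$ lie in the image of $M(v)$. Suppose that they satisfy a non-trivial linear relation. Restrict it to a point $p_j$ that is minimal among those with non-zero coefficient. The result is a non-trivial relation among the $s_i$ with $p_i=p_j$, which is impossible. This proves (5.1).

*Step 2: An embedding.* For each $w$ choose $m(w)$ linear forms on $M(T^{-1}w)$ that are jointly injective on $\operatorname{soc}_{T^{-1}w}$. By Lemma 2.4 and (2.3), they define a morphism $\varphi\colon M\to N:=\bar h(E_m)$ that is injective on each $\operatorname{soc}_p$. To see that $\varphi$ is a monomorphism, it suffices to show that each non-zero $x\in M(u)$ restricts to a non-zero socle element.

The set $A:=\{p\preceq u\mid x|_p\ne0\}$ is non-empty, and it is bounded by (2.2). It is also closed. Indeed, by cocontinuity $x$ extends to some $\tilde x\in M(u+\varepsilon)$. If $x|_p=0$, then cocontinuity gives $\tilde x|_{p+\delta}=0$ for some $\delta>0$, so a neighbourhood of $p$ misses $A$. At a point $p\in A$ with minimal coordinate sum, $x|_p$ is a non-zero socle element.

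*Step 3: Surjectivity.* The cokernel $Q$ of $\varphi$ is cohomological and cocontinuous. For an inner rectangle, the sequences of Lemma 2.3 for $M$, $N$, and $Q$ form a short exact sequence of acyclic complexes. Their cycles, which are also their boundaries, then form short exact sequences. So $\mu_N=\mu_M+\mu_Q$.

By Lemma 5.4(b), $\mu_N[v,w]$ is the left hand side of (5.1). Hence $\mu_N\le\mu_M<\infty$, and $\mu_Q=0$. Thus $Q(v)\to Q(u)$ vanishes for all $u\ll v$, and $Q\cong\overline Q=0$. ∎

*Proof of Theorem 1.2.* Let $F$ be q-tame. Propositions 5.2 and 5.5 give $\bar h(F)\cong\bar h(E_m)$, so $F\cong E_m$ by Theorem 1.5. Lemma 5.4 and Proposition 5.2 give the remaining claims about $m$ and show that $h(F)\in\mathcal J_q$. Since $E_m\in\mathcal E$, the functor $h$ is fully faithful on $D_q(\mathbb R)$ by Proposition 3.2.

Now let $M\in\mathcal J_q$. The towers $M(u-1/k)$ and $\overline M(u-1/k)$ interleave. Sequential continuity therefore gives
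$$M(u)\cong\varprojlim_k\overline M(u-1/k),$$
naturally in $u$. So $\overline M$ determines $M$, and the isomorphism $\overline M\cong\bar h(E_m)$ of Proposition 5.5 gives $M\cong h(E_m)$.

The bounded case follows from the observation after (3.1). ∎

*Remark 5.6.* Along the segment $b=1$ and its $T$-translates, $h(f)$ consists of the cohomology of open sublevel sets, followed by the cohomology of $X$ relative to open superlevel sets. These are the extended persistence modules of [CSEH09] in cohomological form. The block $B_{(a,b)}$ restricts on this segment to the interval module on $(b-4,a]$ if $a<1\le b$, and to zero otherwise. Each $T$-orbit in $\operatorname{int}\mathbb M$ contains exactly one point with $a<1\le b$. So the extended persistence modules are products of interval modules, and $\operatorname{Dgm}(Rf_*\mathbb F_X)$ lists their multiplicities.

## 6 Categorification of q-Tame Persistence Diagrams

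**Proposition 6.1.** *The functor $h$ extends to an exact, fully faithful functor $\hat h\colon\mathrm{Ab}(D_q^+(\mathbb R))\to\mathcal C$ with essential image $\mathrm{pres}(\mathcal J_q^+)$. The projective-injective objects correspond to $\mathcal J_q^+$. The same holds without the superscript $+$.*

*Proof.* The category $\mathcal T:=D_q^+(\mathbb R)$ is triangulated by Proposition 5.2 and essentially small by Theorem 1.2. The exact extension $\hat h$ exists by A.3.

The map $\operatorname{Hom}(A,B)\to\operatorname{Nat}(\hat hA,\hat hB)$ is bijective for $A,B\in\mathcal T$ by Theorem 1.2. Both sides turn cokernels in $A$ and kernels in $B$ into kernels. Every object is both a cokernel and a kernel of a morphism in $\mathcal T$, so the map is always bijective. This also identifies the essential image.

A projective object is a summand of an object of $\mathcal T$, and $\mathcal T$ has split idempotents. So the projectives are exactly the objects of $\mathcal T$. The proof for $D_q(\mathbb R)$ is identical. ∎

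For $M\in\mathrm{pres}(\mathcal J_q^+)$ choose a resolution $P_\bullet\to M$ by objects of $\mathcal J_q^+$. We define the *Betti functions*
$$\beta^n(M)(u):=\dim H^n\big(\operatorname{Nat}(P_\bullet,S_u)\big).$$
These are the dimensions of the derived functors of the left exact functor $\operatorname{Nat}(-,S_u)$ on $\mathrm{pres}(\mathcal J_q^+)$. So they do not depend on $P_\bullet$. On $\mathrm{pres}(\mathcal J)$ they agree with the Betti functions of [BF22, Definition 1.2], since both can be computed from a resolution in $\mathcal J$. With Theorem 1.2 in hand, we can follow the strategy of [BF22, Section 7].

*Proof of Theorem 1.3.* By Proposition 6.1 and A.3, only the claim about $K_0$ remains.

Write $M$ as the cokernel of $h(F_1)\to h(F_0)$, and choose a distinguished triangle $F_2\to F_1\to F_0\to F_2[1]$ in $D_q^+(\mathbb R)$. Its long exact sequence gives a resolution with
$$P_{3k+j}=h(F_j[-k])\qquad(k\ge0,\ j=0,1,2)$$
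and differentials $\delta_n\colon P_n\to P_{n-1}$. Write $P_n\cong h(E_{m_n})$. Then $m_{n+3}=m_n\circ T$.

The supports of $m_0,m_1,m_2$ are bounded above. So each compact set meets the support of $m_n$ for only finitely many $n$, and $\sum_nm_n\in\mathbb G$. Lemma 5.4(c) gives $\beta^n(M)\le m_n$. Therefore the *Euler function*
$$\chi(M):=\sum_{n\ge0}(-1)^n\beta^n(M)$$
is a well-defined element of $\mathbb G$.

The long exact sequence of derived functors shows that $\chi$ is additive. So it induces a homomorphism $[\chi]$ on $K_0$. By Lemma 5.4(c) we have $\chi(h(E_m))=m$.

Since $E_{m+m'}\cong E_m\oplus E_{m'}$, the assignment $m\mapsto[h(E_m)]$ on non-negative functions extends to a homomorphism $\sigma\colon\mathbb G\to K_0(\mathrm{pres}(\mathcal J_q^+))$. It satisfies $[\chi]\circ\sigma=\mathrm{id}$. It remains to show that $\sigma$ is surjective.

Consider
$$\delta:=\prod_{n\ge0}\delta_{2n+1}\colon\prod_{n\ge0}P_{2n+1}\longrightarrow\prod_{n\ge0}P_{2n}.$$
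Both products lie in $\mathcal J_q^+$, because $\sum_nm_n\in\mathbb G$. Products are exact in $\mathcal C$, and $\ker\delta_{2n+1}\cong\operatorname{coker}\delta_{2n+3}$. Hence $\operatorname{coker}\delta\cong M\oplus\ker\delta$. It follows that
$$[M]=[\operatorname{coker}\delta]-[\ker\delta]=\Big[\prod_nP_{2n}\Big]-\Big[\prod_nP_{2n+1}\Big],$$
which lies in the image of $\sigma$. ∎

*Remark 6.2.* For unbounded q-tame complexes the class no longer determines the diagram. Let $(u_n)_{n\in\mathbb Z}$ be a chain (2.1) with $a<b<c<a+4$. The blocks $B_{u_n}$ form an exact sequence, so the kernel and the cokernel of $\prod_nB_{u_{2n}}\to\prod_nB_{u_{2n+1}}$ are isomorphic. These two functors therefore have the same class in $K_0(\mathrm{pres}(\mathcal J_q))$, although their diagrams have disjoint supports.

## 7 Maximality of q-Tameness

Throughout this section $\mathcal S$ is as in Theorem 1.4.

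**Lemma 7.1.** *The category $\mathcal S$ contains every $\iota(w)$. For $c\in\mathbb R$ and any sequence $\varepsilon_n\to0$ of sufficiently small positive numbers, it also contains*
$$\bigoplus_n\iota(c-\varepsilon_n,c)\qquad\text{and}\qquad\bigoplus_n\iota(c,c+\varepsilon_n).$$

*Proof.* Let $(I_n)$ be a locally finite family of intervals in the real line. The disjoint unions of the sets $\overline{I_n}$ and of the sets $\overline{I_n}\setminus I_n$ map properly to the line. A cone therefore shows that $\bigoplus_n\mathbb F_{I_n}\in\mathcal S$. In particular $\iota(w)\in\mathcal S$.

The formula for $Z$ gives
$$\iota(a,b)=\mathbb F_{(-b,-a]}\quad(-1\le a<b\le1),\qquad\iota(a,b)=\mathbb F_{[a-2,b-2)}[1]\quad(1\le a<b\le3),$$
where the intervals are intersected with $(-1,1)$. Adding $4$ to both coordinates is a shift by $2$. So each of the two sums is a shift of some $\bigoplus_n\mathbb F_{I_n}$.

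If $c$ is an odd integer, the $I_n$ form a locally finite family of rays, and we are done. Otherwise they are half-open subintervals of a compact interval $A$, with lengths tending to zero.

In the second case, attach a copy of each $\overline{I_n}$ to $A$ at the endpoint missing from $I_n$. With the path metric this is a compact metric tree $X$, and it carries an evident continuous map $f$ to the line. The open subset $X\setminus A=\bigsqcup_nI_n$ and the identity $Rf_*=Rf_!$ yield a distinguished triangle
$$\bigoplus_n\mathbb F_{I_n}\to Rf_*\mathbb F_X\to\mathbb F_A\xrightarrow{+1}.$$
The tree $X$ is a one-dimensional compact absolute retract [Bor67, Chapter V]. So it is a retract of a closed ball $Y\subset\mathbb R^3$, say by $r\colon Y\to X$. Then $Rf_*\mathbb F_X$ is a direct summand of $R(f\circ r)_*\mathbb F_Y\in\mathcal S$, and the triangle gives the claim. ∎

**Proposition 7.2.** *Suppose that some $F\in\mathcal S$ is not q-tame. Then there are a point $w\in\operatorname{int}\mathbb M$ and a strictly decreasing sequence $\varepsilon_n\to0$ such that $\mathcal S$ contains*
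$$W:=\bigoplus_{n\in\mathbb N}\iota(w)\qquad\text{and}\qquad P:=\bigoplus_{n\in\mathbb N}\iota(w-\varepsilon_n).$$

*Proof.* By Proposition 5.2 we can choose $w=(c,d)$ as in Lemma 5.1 for $h(F)$. Choose the $\varepsilon_n$ so small that $[w-\varepsilon_1,w+\varepsilon_1]$ is inner and Lemma 7.1 applies to both $c$ and $d$. Put $v_n:=w-\varepsilon_n$ and $w_n:=w+\varepsilon_n$. Consider the canonical morphisms
$$P\xrightarrow{\ \xi\ }W\xrightarrow{\ \kappa\ }\prod_n\iota(w)\xrightarrow{\ \zeta\ }\prod_n\iota(w_n).$$

*The composite $\zeta\kappa\xi$ factors through $F$.* By Proposition 3.2, the composition pairing
$$\operatorname{Hom}(\iota(v_n),F)\times\operatorname{Hom}(F,\iota(w_n))\to\operatorname{Hom}(\iota(v_n),\iota(w_n))=\mathbb F$$
has the same rank as $h(F)(v_n)\to\bar h(F)(T^{-1}w_n)$. This rank is at least $\mu_{h(F)}[v_n,w_n]=\infty$. So the pairing remains non-zero on any two subspaces of finite codimension.

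We may therefore choose $\alpha_n\colon\iota(v_n)\to F$ and $\gamma_n\colon F\to\iota(w_n)$ inductively with
$$\gamma_n\alpha_n=\iota(v_n\preceq w_n)\qquad\text{and}\qquad\gamma_k\alpha_n=0,\quad\gamma_n\alpha_k=0\quad\text{for }k<n.$$
Indeed, the latter equations impose finitely many linear conditions on $\alpha_n$ and on $\gamma_n$. The resulting composite $P\to F\to\prod_n\iota(w_n)$ has the same components as $\zeta\kappa\xi$.

*The cones of $\xi$ and $\zeta$ lie in $\mathcal S$.* Changing one coordinate at a time factors each of these morphisms into two. By Proposition 2.1(c), the four cones are shifts of
$$\bigoplus_n\iota(e-\varepsilon_n,e)\qquad\text{and}\qquad\prod_n\iota(e,e+\varepsilon_n),\qquad e\in\{c,d\}.$$
The points $(e,e+\varepsilon_n)$ converge to $\partial\mathbb M$, so the products are direct sums by Lemma 5.4(b). Lemma 7.1 and the octahedral axiom give the claim.

*The morphism $\kappa$ is a split monomorphism.* We have $\bar h(\prod_n\iota(w))=\overline B_w\otimes\mathbb F^{\mathbb N}$. Extend the unit vectors to a basis $\Lambda$ of the product $\mathbb F^{\mathbb N}$. The induced morphism $\bigoplus_\Lambda\iota(w)\to\prod_n\iota(w)$ is invertible by Lemma 3.1. It identifies $\kappa$ with the inclusion of a direct summand.

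Now pass to the Verdier quotient $D(\mathbb R)/\mathcal S$. There $\zeta\kappa\xi=0$, while $\xi$ and $\zeta$ are invertible. So the split monomorphism $\kappa$ is zero, and $P\cong W\cong0$ in the quotient. Since $\mathcal S$ is thick, it contains $P$ and $W$. ∎

*Proof of Theorem 1.4.* We prove the equivalence together with the further condition

5. *The functor $\bar h$ is faithful on $\mathcal S$.*

Assume (1). The inclusion $\mathcal S\subseteq D_q^+(\mathbb R)$ induces an exact functor of abelianizations. By Theorem 1.3, the class of an object in $K_0(\mathrm{Ab}(\mathcal S))$ determines its diagram. Theorem 1.2 then gives (2) and (4), and together with Proposition 3.2 it gives (5). Condition (2) implies (3), since $\mathbb F_I\not\cong0$.

Now assume that (1) fails, and take $W$ and $P$ from Proposition 7.2. We show that (3), (4), and (5) all fail.

A shift $W'$ of $W$ is a countably infinite sum of copies of some $\mathbb F_I\neq0$. From $\mathbb F_I\oplus W'\cong W'$ we get $[\mathbb F_I]=0$. So (3) fails.

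Put $v_n:=w-\varepsilon_n$, and let $s\colon P\to P$ be induced by the relations $v_n\preceq v_{n+1}$. By Lemma 3.1, $\bar h(1-s)$ is a monomorphism with cokernel $\varinjlim_n\overline B_{v_n}=\overline B_w$. By Theorem 1.5 we obtain a distinguished triangle
$$P\xrightarrow{1-s}P\to\iota(w)\xrightarrow{\ \partial\ }P[1]$$
in $\mathcal S$ with $\bar h(\partial)=0$.

If $\partial$ were zero, then $\overline B_w$ would embed into $\bigoplus_n\overline B_{v_n}$. This is impossible, because
$$\operatorname{Nat}(\overline B_w,\overline B_{v_n})=\operatorname{Hom}(\iota(w),\iota(v_n))=0$$
for all $n$. So $\partial\neq0$, and (5) fails.

Finally, $\bar h(\partial)=0$ implies that the non-zero element $\partial\in h(P[1])(w)$ restricts to zero at each $v_n$. So $h(P[1])$ is not sequentially continuous, and (4) fails. ∎

## A Standard Facts on Sheaves and Abelianizations

**A.1 The derived category of the line.** The category $D(\mathbb R)$ has all direct sums and products [KS06, Chapter 14]. Both preserve distinguished triangles, and idempotents split [Nee01a, Chapter 1].

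The sheaves $\mathbb F_U$ on bounded open intervals $U$ generate $D(\mathbb R)$ as a localizing subcategory. Indeed, every complex is the homotopy colimit of its truncations $\tau_{\le n}$. A bounded above complex has a resolution by sums of sheaves $\mathbb F_U$, and this resolution is the homotopy colimit of its bounded brutal truncations.

For a compact interval $K$ one has $H^n(K;F)=\varinjlim_{U\supset K}H^n(U;F)$, and this functor of $F$ preserves direct sums. For sheaves, see [Bre97, Sections II.10 and II.14]. The case of unbounded complexes follows from the natural exact sequence
$$0\to H^1(Y;\mathcal H^{n-1}F)\to H^n(Y;F)\to H^0(Y;\mathcal H^nF)\to0,$$
which holds because intervals $Y$ have cohomological dimension at most one.

**A.2 Wilder's finiteness theorem** [Bre97, Section II.17]. Let $X$ be a locally compact Hausdorff space that is cohomologically locally connected over $\mathbb F$, for instance a locally contractible one. If $K$ and $L$ are compact subsets with $K\subseteq\operatorname{int}L$, then the restriction $H^n(L;\mathbb F)\to H^n(K;\mathbb F)$ in sheaf cohomology has finite rank for every $n$.

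**A.3 The abelianization of Freyd and Verdier** [Kra07, Section 4], [Nee01a, Chapter 5]. Every essentially small triangulated category $\mathcal T$ embeds into an abelian Frobenius category $\mathrm{Ab}(\mathcal T)$ by a fully faithful cohomological functor. The objects of $\mathcal T$ become projective and injective. Every object of $\mathrm{Ab}(\mathcal T)$ is both a cokernel and a kernel of a morphism in $\mathcal T$. Every cohomological functor from $\mathcal T$ to an abelian category extends to an exact functor on $\mathrm{Ab}(\mathcal T)$, uniquely up to isomorphism.
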